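# Lee–Yang theorem and the absence of fragmentation in the pair condensate of an attractive Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lee–Yang property in a pair source is used to determine the condensate of a two-component Fermi gas with a zero-range attraction, regularized on a lattice. Sakumichi, Kawakami and Ueda concluded that there is no fragmentation at the transition point within the ladder approximation. For the lattice gas we remove both the approximation and the restriction to the transition point. At every coupling, fugacity, positive temperature and dimension, the two-body density matrix of the infinite-volume Gibbs state is proved to have at most one macroscopic eigenvalue. The off-diagonal long-range order factorizes into a single spin-singlet wave function, with zero total momentum and a non-negative Fourier transform. The proof replaces a vanishing part of the attraction by a frozen pair field, and shows that two independent condensates would then violate the Lee–Yang property.

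## 1. Introduction

A positivity property often selects one state out of many, and one may ask whether it also selects the mode into which a gas condenses. A condensate of fermion pairs is called simple if the two-body density matrix has one macroscopic eigenvalue, and fragmented if it has several [1, 2]. Both occur numerically in Hubbard models: the unpolarized attractive model shows a simple condensate, while striped superconductors show fragmented ones [3, 4].

For the zero-range Fermi gas, Sakumichi, Kawakami and Ueda [5] summed the ladder-type Lee–Yang graphs. They showed that the first singularity of the sum is governed by a simple Perron–Frobenius eigenvalue at zero total momentum, and inferred that the condensate is not fragmented. Their argument concerns the onset of superfluidity and omits the interaction between pairs. The later analysis of the BCS and BEC limits [6] uses the same approximation.

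The exact results relevant here concern the lattice gas, that is, the attractive Hubbard model. Spin-reflection positivity [7] makes its pair correlations non-negative (see, for example, [8]). Rayudu, Misawa, Zhao and Takahashi [9] proved a Lee–Yang theorem in a pairing field. Mishra and Senthilkumar [10] used a related real-stability property in their proof of long-range order at half filling. These results do not bound the number of macroscopic eigenvalues, and we know of no earlier proof that this number is at most one.

In this study we prove that it is, with no restriction on the coupling or the filling. The physical mechanism is the energy cost of fragmentation pointed out for bosons by Nozières and Saint James [11]. For classical rotators, Pfister [12] classified the translation-invariant phases by correlation inequalities, at temperatures where the free energy is differentiable. Our proof needs no such assumption. Its starting point, Lemma 1, is a version with matrix sources of the property found in [9, 10]. The main new steps are Lemmas 4 and 5. The Gaussian weight in Lemma 4 resembles the one in stochastic localization [13].

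The plan is the following. In section 2, the model and fragmentation are defined. In section 3, the Lee–Yang property is stated and extended to weights that depend on the order parameter. In section 4, these weights are shown to force a linear relation between two order parameters. In section 5, the main result, Theorem 2, is derived and applied to the BCS–BEC crossover. Section 6 is a summary. Four technical proofs are placed in appendices.

## 2. Gibbs state and fragmentation

On the torus $(\mathbb Z/L\mathbb Z)^d$ we consider

$$
H=H_0-U\sum_jD_j,\qquad H_0=\sum_{j,k,\sigma}\bigl(h(j-k)-\mu\delta_{jk}\bigr)c^\dagger_{j\sigma}c_{k\sigma}, \tag{1}
$$

where $U>0$, $\Delta_j=c_{j\downarrow}c_{j\uparrow}$ and $D_j=\Delta_j^\dagger\Delta_j=n_{j\uparrow}n_{j\downarrow}$. The hopping $h$ is real and even, and its support is finite and generates $\mathbb Z^d$. The inverse temperature is $0<\beta<\infty$, and the fugacity $z=e^{\beta\mu}$ is arbitrary.

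Let $\omega$ be any limit of the Gibbs states along a sequence $L\to\infty$. It is invariant under the translations $\tau_j$, gauge transformations and spin rotations. We work in its GNS representation, where $\omega(A)=\langle\Omega,A\Omega\rangle$.

For a matrix $X$ on a finite set $\Lambda\subset\mathbb Z^d$, put

$$
\Delta(X)=\sum_{j,k}X_{jk}\,c_{k\downarrow}c_{j\uparrow},\qquad \Delta^*(X)=\Delta(X^\dagger)^\dagger . \tag{2}
$$

The singular value decomposition and the anticommutation relations give

$$
\|\Delta(X)\|\le\|X\|_1,\qquad \|[\Delta(X),\Delta^*(Y)]\|\le3\|X\|_2\|Y\|_2, \tag{3}
$$

where $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms. The two-body density matrix in $\Lambda$ is defined by

$$
\langle X,\rho_\Lambda X\rangle=\|\Delta(X)\Omega\|^2 . \tag{4}
$$

By spin-rotation invariance, the blocks with equal spins are copies of the triplet part of $\rho_\Lambda$, which corresponds to antisymmetric $X$. They need no separate treatment.

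Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\rho_\Lambda$. The condensate is *fragmented* if $\lambda_2/|\Lambda|$ does not tend to zero as $\Lambda$ grows. Non-degeneracy of $\lambda_1$ does not exclude this, since two independent condensates of different sizes also have a non-degenerate $\lambda_1$.

Below, $K$ denotes constants that may change from line to line.

## 3. Lee–Yang property with pair sources

### 3.1. Finite volume

Write $\operatorname{Re}X=(X+X^\dagger)/2$. We call a polynomial in two matrices $X,Y$ *stable* if it vanishes identically or has no zero with $\operatorname{Re}X>0$ and $\operatorname{Re}Y>0$. By Hurwitz's theorem, limits of stable polynomials are stable.

Let $\langle\cdot\rangle'$ be the Gibbs state on the torus of

$$
H'=H_0-\sum_jU_jD_j-\sum_j\bigl(W_j\Delta_j^\dagger+\overline W_j\Delta_j\bigr),\qquad U_j\ge0,\quad \operatorname{Re}W_j\ge0 . \tag{5}
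$$

Put $R_j=\operatorname{Re}\langle\Delta_j\rangle'$ and $A(u)=e^{uH'}Ae^{-uH'}$.

*Lemma 1.*— The polynomial $\langle e^{\Delta^*(X)}e^{\Delta(Y)}\rangle'$ is stable. Moreover $R_j\ge0$, and

$$
\bigl(\operatorname{Re}\langle c_{j\uparrow}(u)c_{k\downarrow}\rangle'\bigr)^2\le R_jR_k\qquad(0\le u\le\beta). \tag{6}
$$

The proof is in Appendix A. For $X,Y>0$, the function $\omega(e^{x\Delta^*(X)}e^{y\Delta(Y)})$ is therefore a polynomial in $xy$ with constant term one and only negative zeros. Its linear coefficient is non-negative, so we recover the positivity

$$
\omega\bigl(\Delta^*(X)\Delta(Y)\bigr)\ge0\qquad(X,Y\ge0). \tag{7}
$$

The next estimate, proved in Appendix B, couples the pair amplitudes at two sites joined by hopping.

*Lemma 2.*— Let $U_j=U$ and $|W_j|\le w\le1$ for all $j$. If $j\ne k$ and $h(j-k)\ne0$, then

$$
|R_j-R_k|\le K\bigl[(R_jR_k)^{2/5}+w\bigr], \tag{8}
$$

where $K$ depends only on $h,U,\mu,\beta$.

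### 3.2. Order parameters at infinity

Every sequence of sites tending to infinity has a subsequence $(j_n)$ along which the weak limit

$$
\mathcal E(A)=\operatorname*{w-lim}_{n\to\infty}\tau_{j_n}(A) \tag{9}
$$

exists for every even local operator $A$. We fix such a subsequence. The limits commute with all local operators, so they are central and can be regarded as bounded random variables. We write $\Psi_l=\mathcal E(\Delta_l)$.

A weight built from these variables can be produced by a small change of the Hamiltonian, as shown in Appendix C.

*Lemma 3.*— Let $A$ be even, local and Hermitian. The state

$$\omega_A=\omega(e^{-\mathcal E(A)}\,\cdot\,)/\omega(e^{-\mathcal E(A)})$$

is a limit of torus Gibbs states of Hamiltonians $H+(\beta n)^{-1}\sum_{i=1}^n\tau_{k_i}(A)$. Here $n\to\infty$, and the translates of $A$ have disjoint supports.

We call a central element $\zeta$ *admissible* if $\omega(\zeta e^{\Delta^*(X)}e^{\Delta(Y)})$ is stable on every finite set $\Lambda$. Admissibility is preserved under limits.

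*Lemma 4.*— For finitely many distinct sites $l_\nu$, numbers $\alpha_\nu,\gamma_\nu>0$ and $t\ge0$, the following element is admissible:

$$
\zeta_t=\exp\Bigl[t\sum_\nu\bigl(\alpha_\nu\Psi_{l_\nu}^\dagger-\gamma_\nu\Psi_{l_\nu}\bigr)^2\Bigr]. \tag{10}
$$

*Proof.* Let $\zeta$ be admissible and $\operatorname{Re}a,\operatorname{Re}b>0$. Adjoin the site $j_n+l$ to $\Lambda$, with sources $a$ and $b$ there, and let $n\to\infty$. This shows that the product of $\zeta$ with

$$
\mathcal E\bigl(e^{a\Delta_l^\dagger}e^{b\Delta_l}\bigr)=1+a\Psi_l^\dagger+b\Psi_l+ab\,\mathcal E(D_l)
$$

is admissible. By continuity, $a$ and $b$ may also be imaginary.

Use the two choices $(a,b)=\pm i\sqrt{t/N}\,(\alpha,-\gamma)$, each $N$ times. The resulting factor is

$$
\Bigl[\Bigl(1+\frac{t\alpha\gamma}{N}\mathcal E(D_l)\Bigr)^2+\frac tN(\alpha\Psi_l^\dagger-\gamma\Psi_l)^2\Bigr]^N
\longrightarrow e^{2t\alpha\gamma\,\mathcal E(D_l)}\,e^{t(\alpha\Psi_l^\dagger-\gamma\Psi_l)^2}. \tag{11}
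$$

To cancel the first exponential, start from $\zeta=e^{-\mathcal E(A)}$ with $A=2t\sum_\nu\alpha_\nu\gamma_\nu D_{l_\nu}$. In Lemma 3 this choice lowers the attraction at some sites by $O(1/n)$. Since $U>0$, the couplings remain non-negative for large $n$. Hence $\zeta$ is admissible by Lemma 1. (Q.E.D.)

## 4. Rigidity of two order parameters

### 4.1. The limit of large sources

Let $F=(F_1,F_2)$ be a bounded complex random vector whose law is invariant under $F\to e^{i\theta}F$. Put $\mathbf 1=(1,1)$ and $\mathbb H=\{x\in\mathbb C:\operatorname{Re}x>0\}$. Dot products are bilinear. We treat two cases together:

- Case I has one vector, $e_1=\mathbf 1$.
- Case II has two vectors, $e_1=(1,0)$ and $e_2=(0,1)$.

In both cases $\sum_\nu e_\nu=\mathbf 1$. For $p=(x,y)\in\mathbb C^2\times\mathbb C^2$, define

$$
Z_t(p)=\mathbb E\exp\Bigl[x\cdot\overline F+y\cdot F+t\sum_\nu\bigl(\alpha_\nu e_\nu\cdot\overline F-\gamma_\nu e_\nu\cdot F\bigr)^2\Bigr]. \tag{12}
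$$

Throughout this section we make the following assumption.

**(H)** For all $t\ge0$ and $\alpha_\nu,\gamma_\nu>0$, the function $Z_t$ is a locally uniform limit of polynomials without zeros in $\mathbb H^4$.

The function $Z_t$ is not identically zero, because it is the Laplace transform of a non-zero measure. Hence it has no zeros in $\mathbb H^4$. Each component of $\nabla\log Z_t$ has non-negative real part there, since this is true of the polynomials.

Any holomorphic $f$ on $\mathbb H^n$ with $\operatorname{Re}f\ge0$ obeys Carathéodory's bound

$$
|\partial^\kappa f(p)|\le\frac{2\,\kappa!\,\operatorname{Re}f(p)}{(\min_i\operatorname{Re}p_i)^{|\kappa|}}\qquad(\kappa\ne0). \tag{13}
$$

Put $L_s(t,p)=s^{-1}\log Z_{st}(sp)$ for $s>0$. We have $\operatorname{Re}L_s(0,p)\le K|p|$. By Laplace's principle, $L_s(0,p)$ converges as $s\to\infty$ on the set $y=\overline x$, which is a set of uniqueness for holomorphic functions. Vitali's theorem then gives convergence on $\mathbb H^4$ to a holomorphic function $q$ with $\operatorname{Re}\nabla q\ge0$ and

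$$
q(x,\overline x)=2\max|\overline x\cdot F|, \tag{14}
$$

where the maximum is over the support of the law. Scaling and gauge invariance give

$$
q(\lambda x,y)=q(x,\lambda y)=\sqrt\lambda\,q(x,y)\quad(\lambda>0),\qquad q(e^{i\theta}x,e^{-i\theta}y)=q(x,y), \tag{15}
$$

the latter as long as the rotation stays in $\mathbb H^4$.

At a real point, letting $\theta\to\pm\pi/2$ shows that $B=\nabla_xq$ and $C=\nabla_yq$ are real and non-negative. Thus $q$ is real at real points, and complex conjugation in (12) gives $q(x,y)=q(y,x)$ there. At $(\mathbf 1,\mathbf 1)$ we may therefore write

$$
B=C=m,\qquad \nabla^2q=\begin{pmatrix}-P'&P\\ P&-P'\end{pmatrix},\qquad T=P+P', \tag{16}
$$

with real symmetric $2\times2$ matrices $P$ and $P'$. Convexity of (14) in the imaginary and real directions gives $T\ge0$ and $P-P'\ge0$ as quadratic forms.

### 4.2. A convexity inequality

*Lemma 5.*— Let $(x,y)$ be a real point of $\mathbb H^4$ at which all $e_\nu\cdot B$ and $e_\nu\cdot C$ are positive. Then $\nabla^2q(x,y)$ is non-negative on the real span of the vectors

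$$v_\nu=\bigl((e_\nu\cdot C)\,e_\nu,\ (e_\nu\cdot B)\,e_\nu\bigr).$$

*Proof.* Choose $\alpha_\nu=e_\nu\cdot C$ and $\gamma_\nu=e_\nu\cdot B$. Put $w_\nu=(\alpha_\nu e_\nu,-\gamma_\nu e_\nu)$ and $\Pi=\sum_\nu w_\nu w_\nu^{\mathsf T}$. By (12), $\partial_tZ_t=\sum_\nu(w_\nu\cdot\nabla)^2Z_t$. With $g=\nabla L_s$ and $M=\nabla^2L_s$, this reads

$$
\partial_tL_s=g^{\mathsf T}\Pi g+s^{-1}\operatorname{tr}(\Pi M). \tag{17}
$$

We follow the characteristics of (17), as is usual for the complex Burgers equation.

Fix $0<\theta<\pi/2$ and set $p_\theta=(e^{i\theta}x,e^{-i\theta}y)$. By (15), $g_\theta:=\nabla q(p_\theta)=(e^{-i\theta}B,e^{i\theta}C)$. Our choice of $\alpha_\nu,\gamma_\nu$ gives $\Pi\operatorname{Re}g_\theta=0$. Let $p(t)$ solve

$$\dot p=-2i\,\Pi\operatorname{Im}g(t,p),\qquad p(0)=p_\theta .$$

Its real part stays equal to $(x,y)\cos\theta$. As long as $|g-g_\theta|\le1$, the bound (13) controls the derivatives of $g$ of each fixed order uniformly in $s$ and $t$. Differentiating (17), we obtain along the curve

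$$
\dot g=2M\Pi\operatorname{Re}g+O(s^{-1}),\qquad
\dot M=2M\Pi M+O\bigl(|\Pi\operatorname{Re}g|+s^{-1}\bigr), \tag{18}
$$

with constants depending on $\theta$.

Since $|\Pi\operatorname{Re}g|\le K|g-g_\theta|$ and $g(0)\to g_\theta$, Gronwall's inequality applies. On each bounded time interval the curve exists for large $s$, and $g\to g_\theta$ uniformly. By the Arzelà–Ascoli theorem, $M$ then converges to the solution of

$$\dot M=2M\Pi M,\qquad M(0)=\nabla^2q(p_\theta).$$

In particular, this solution exists for all $t\ge0$.

We now use (13) with $\operatorname{Re}g_\theta=(B,C)\cos\theta$. The factors $\cos\theta$ cancel, so the solution is bounded independently of both $t$ and $\theta$. Letting $\theta\to\pi/2$ gives a bounded solution for the limiting initial value.

For this solution put $N_{\nu\nu'}=w_\nu^{\mathsf T}Mw_{\nu'}$. Then $\dot N=2N^2$, and (15) gives

$$
N_{\nu\nu'}(0)=-v_\nu^{\mathsf T}\,\nabla^2q(x,y)\,v_{\nu'} .
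$$

This matrix is real and symmetric. A positive eigenvalue would diverge in finite time, so $N(0)\le0$. (Q.E.D.)

### 4.3. The alternative

The following lemma is proved in Appendix D.

*Lemma 6.*— If $\eta\in\mathbb R^2$ and $T\eta=0$, then $\eta\cdot F=0$ almost surely.

Suppose now that $T$ is positive definite. Then $m_1,m_2>0$, because by (13) a vanishing $m_i$ would make the $i$th row of $T$ vanish. For $\xi\in\mathbb R^2$ and small $\epsilon$, consider the point $p=(\mathbf 1+\epsilon\xi,\mathbf 1-\epsilon\xi)$. There

$$C=m+\epsilon T\xi+O(\epsilon^2),\qquad B=m-\epsilon T\xi+O(\epsilon^2).$$

The vector $v=\sum_\nu v_\nu/(e_\nu\cdot m)$ therefore satisfies

$$
v-p=\epsilon\,(V-\xi,\ \xi-V)+O(\epsilon^2),\qquad V=\sum_\nu\frac{e_\nu\cdot T\xi}{e_\nu\cdot m}\,e_\nu .
$$

Homogeneity gives $\nabla^2q(p)\,p=0$. Hence Lemma 5 and (16) yield

$$
0\le v^{\mathsf T}\nabla^2q(p)\,v=-2\epsilon^2\,(V-\xi)^{\mathsf T}T\,(V-\xi)+O(\epsilon^3). \tag{19}
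$$

It follows that $V=\xi$ for every $\xi$. In case I this is impossible, since $V$ is a multiple of $\mathbf 1$. In case II it means that $T=\operatorname{diag}(m_1,m_2)$. Together with Lemma 6, this proves our first theorem.

*Theorem 1.*— Assume (H). Then either $\eta\cdot F=0$ almost surely for some non-zero $\eta\in\mathbb R^2$, or we are in case II and $T=\operatorname{diag}(m_1,m_2)$ with $m_1,m_2>0$.

The second alternative corresponds to two decoupled condensates on different sites. In the next section it is excluded by Lemma 2.

## 5. Identification of the condensate beyond the ladder approximation

### 5.1. General description

We first explain how the gas produces vectors $F$ that satisfy (H). Let $X_n^{(1)},X_n^{(2)}\ge0$ be matrices on finite sets $\Lambda_n$. Assume that their sum is positive definite, their traces are bounded, and their Hilbert–Schmidt norms tend to zero. Put

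$$A_n=\bigl(\Delta(X_n^{(1)}),\Delta(X_n^{(2)})\bigr).$$

By (3), these operators are uniformly bounded and asymptotically commute with each other and with their adjoints. Along a subsequence, the joint moments of $A_n$ and the central elements $\Psi_l$ thus converge to those of bounded complex random variables. Let $F$ be the limit of $A_n$. Its law is gauge invariant, and (7) gives $\mathbb E[\overline F_1F_2]\ge0$.

Suppose that $e_\nu\cdot A_n\Omega\to\Psi_{l_\nu}\Omega$ in norm, for distinct sites $l_\nu$. Then $e_\nu\cdot F$ is the variable representing $\Psi_{l_\nu}$. Consequently $Z_t$ is the locally uniform limit of

$$
\omega\Bigl(\zeta_t\,e^{\Delta^*(x_1X_n^{(1)}+x_2X_n^{(2)})}\,e^{\Delta(y_1X_n^{(1)}+y_2X_n^{(2)})}\Bigr).
$$

Since $Z_t\not\equiv0$, Lemma 4 shows that these polynomials have no zeros in $\mathbb H^4$ for large $n$. Thus (H) holds.

**The on-site order parameter.** Fix $l\ne0$ with $h(l)\ne0$. Let $X_n^{(1)}$ and $X_n^{(2)}$ be $1/n$ times the projections onto $\{j_1,\dots,j_n\}$ and its translate by $l$. By the Banach–Saks theorem we can thin the sequence so that $A_n\Omega\to(\Psi_0\Omega,\Psi_l\Omega)$ in norm. Case II then applies to $F=(\Psi_0,\Psi_l)$.

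Suppose that the second alternative of Theorem 1 holds. For small $\delta>0$, take

$$x=(i+\delta,\ i+\delta^2),\qquad A=-s\bigl(x_1\Delta_0^\dagger+x_2\Delta_l^\dagger+\text{h.c.}\bigr).$$

By Lemma 3, $\omega_A$ is a limit of Gibbs states of the form (5), with $U_j=U$ and $\max_j|W_j|\to0$. It therefore satisfies (8) with $w=0$. Apply this at the sites $j_n$ and $j_n+l$, let $n\to\infty$, and then let $s\to\infty$. We find that $(R_1,R_2):=\operatorname{Re}\nabla_yq(x,\overline x)$ obeys

$$
|R_1-R_2|\le K(R_1R_2)^{2/5}. \tag{20}
$$

On the other hand, put $\xi=(\delta,\delta^2)$. Equations (15) and (16) give

$$
\nabla_yq(x,\overline x)=i\,\nabla_yq(\mathbf 1-i\xi,\mathbf 1+i\xi)=im+T\xi+O(\delta^2).
$$

Thus $R_1=m_1\delta+O(\delta^2)$ and $R_2=O(\delta^2)$. The right side of (20) is then $O(\delta^{6/5})$, which is a contradiction.

Hence $\Psi_0\Omega$ and $\Psi_l\Omega$ are linearly dependent over $\mathbb R$. They are translates of each other, so their norms agree, and their inner product is non-negative. They are therefore equal.

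The allowed $l$ generate $\mathbb Z^d$, so $\Psi_0\Omega$ is translation invariant. It must then equal the projection of $\Delta_0\Omega$ onto the invariant vectors, which does not depend on the sequence $(j_n)$. Writing $\Psi=\Psi_0$, we conclude that $\Delta_j\Omega\to\Psi\Omega$ weakly as $|j|\to\infty$.

In particular, $\omega(\Delta_j^\dagger\Delta_k)\to\|\Psi\Omega\|^2$ as $|j-k|\to\infty$. For arbitrary finite sets with $|\Lambda|\to\infty$, this gives

$$
\Bigl\|\frac1{|\Lambda|}\sum_{j\in\Lambda}\Delta_j\Omega-\Psi\Omega\Bigr\|^2
=\frac1{|\Lambda|^2}\sum_{j,k\in\Lambda}\bigl(\omega(\Delta_j^\dagger\Delta_k)-\|\Psi\Omega\|^2\bigr)\longrightarrow0 . \tag{21}
$$

**General pair wave functions.** Let $Q$ be the orthogonal projection onto the span of $\Psi\Omega$. We claim that

$$
\|(1-Q)\Delta(X_n)\Omega\|\longrightarrow0 \tag{22}
$$

whenever $X_n$ is a matrix on $\Lambda_n$, $|\Lambda_n|\to\infty$ and $\|X_n\|_2^2\le1/|\Lambda_n|$. By linearity we may take $X_n$ Hermitian.

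First suppose that the operator norm satisfies $\|X_n\|\le1/(2|\Lambda_n|)$. Put $X_n^{(1,2)}=\tfrac12(|\Lambda_n|^{-1}\pm X_n)$. By (21), case I applies, and Theorem 1 gives $\eta\cdot F=0$ with $\eta\ne0$. There are two possibilities:

- If $\eta_1\ne\eta_2$, then $F_1-F_2=c(F_1+F_2)$ for some real $c$.
- If $\eta_1=\eta_2$, then $F_1=-F_2$. The inequality $\mathbb E[\overline F_1F_2]\ge0$ forces $F=0$, and we take $c=0$.

Either way, $\|(\Delta(X_n)-c\Psi)\Omega\|\to0$ along a subsequence. The argument applies to every subsequence, so (22) follows. By scaling, (22) also holds if $\|X_n\|\le\kappa/|\Lambda_n|$ for any fixed $\kappa$.

In general, split off the eigenvalues of $X_n$ whose modulus exceeds $\kappa/|\Lambda_n|$. That part has trace norm at most $\|X_n\|_2^2|\Lambda_n|/\kappa\le1/\kappa$. By (3), it contributes at most $1/\kappa$ to (22). Letting $\kappa\to\infty$ proves the claim.

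**The condensate wave function.** Define

$$
\phi(j-k)=\frac{\langle\Psi\Omega,\ c_{k\downarrow}c_{j\uparrow}\Omega\rangle}{\|\Psi\Omega\|},
$$

with $\phi=0$ if $\Psi\Omega=0$. Then

$$
\langle X,\rho_\Lambda X\rangle=\Bigl|\sum_{j,k}X_{jk}\,\phi(j-k)\Bigr|^2+\|(1-Q)\Delta(X)\Omega\|^2 . \tag{23}
$$

The function $\phi$ is positive definite by (7). It is even because $\Psi\Omega$ is a spin singlet, and hence it is real. The bound $\|\sum_kf_kc_{k\downarrow}\|\le\|f\|_2$ gives $\sum_r\phi(r)^2\le1$. Also, $\phi$ inherits every symmetry of the cubic lattice that preserves $h$, since $\Psi\Omega$ does.

Finally, let $O=c_{k'\downarrow}c_{j'\uparrow}$. Suppose that $\tau_{r_n}(O)\Omega$ converges weakly to $\psi$, where $|r_n|\to\infty$ and the translates are disjoint. The mean of the first $n$ translates is $\Delta(X_n)$, with $\|X_n\|_2^2=1/n$ on at most $2n$ sites. By (22), $\psi=Q\psi$. Translation invariance of $\Psi\Omega$ then gives $\psi=QO\Omega$. Hence $\tau_r(O)\Omega\to QO\Omega$ weakly as $|r|\to\infty$.

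Combining this with (22) and (23), we arrive at the main result.

*Theorem 2.*— Let $d\ge1$, $U>0$, $0<\beta<\infty$ and $z>0$. Let $\omega$ be any infinite-volume limit of the torus Gibbs states of (1). There is a real, even, square-summable function $\phi$ on $\mathbb Z^d$, with non-negative Fourier transform, such that the following statements hold.

(i) For all sites $j,k,j',k'$,

$$
\lim_{|r|\to\infty}\omega\bigl(c^\dagger_{j\uparrow}c^\dagger_{k\downarrow}\,c_{k'+r\,\downarrow}\,c_{j'+r\,\uparrow}\bigr)=\phi(j-k)\,\phi(j'-k').
$$

(ii) For every finite set $\Lambda$,

$$
0\le\rho_\Lambda-|\phi\rangle\langle\phi|\le\varepsilon(|\Lambda|)\,|\Lambda|,
$$

where $\varepsilon(n)\to0$ as $n\to\infty$, and $|\phi\rangle$ is the kernel $\phi(j-k)$ on $\Lambda\times\Lambda$.

In particular, $\lambda_2/|\Lambda|\to0$, and along cubes $\lambda_1/|\Lambda|\to\sum_r\phi(r)^2$. The condensate is never fragmented.

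### 5.2. Application to the BCS–BEC crossover

Take $d=3$, lattice spacing $\ell$ and a lattice dispersion $\epsilon_{\mathbf k}\simeq\mathbf k^2/(2m_0)$, with $\hbar=1$. The coupling is related to the scattering length $a_s$ by [14]

$$
\frac{m_0}{4\pi a_s}=-\frac1{U\ell^3}+\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\,\frac1{2\epsilon_{\mathbf k}} .
$$

For any fixed $1/a_s$, this gives $U>0$ at all sufficiently small $\ell$. Theorem 2 thus covers the BCS side, the unitary point and the BEC side at every such spacing.

By (i), a local pair operator $\Delta(X)$ at total momentum $\mathbf K\in(-\pi,\pi]^d$ satisfies, along cubes,

$$
\lim_{|\Lambda|\to\infty}\frac1{|\Lambda|^2}\Bigl\|\sum_{r\in\Lambda}e^{i\mathbf K\cdot r}\,\tau_r(\Delta(X))\Omega\Bigr\|^2
=\delta_{\mathbf K,0}\Bigl|\sum_{j,k}X_{jk}\,\phi(j-k)\Bigr|^2 .
$$

This excludes pair density waves, whether commensurate or not, and triplet order. For a cubic-symmetric dispersion it also excludes $d$-wave order.

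Since $|\phi(r)|\le\phi(0)$, pair long-range order in any channel implies on-site order. All ordered channels belong to one and the same condensate, so no second condensate can appear as the fugacity is raised further. The conclusion drawn in [5] at the ladder singularity therefore holds exactly for the lattice gas, throughout its superfluid phase.

The case $\phi\ne0$ does occur. Theorem 1.6 of [10], with the particle–hole transformation described there, gives

$$\liminf_{L\to\infty}L^{-2d}\sum_{j,k}\langle\Delta_j^\dagger\Delta_k\rangle>0$$

along even $L$, for nearest-neighbour hopping at half filling, $d\ge4$, large $U$ and low positive temperature. The torus average of $\Delta_j$ is an average of box averages, so convexity and (21) give $\phi(0)>0$. Theorem 2 itself does not use this result.

## 6. Summary

We have determined the form of the pair long-range order of the two-component Fermi gas with an on-site attraction. The Lee–Yang property was shown to survive a Gaussian weight on the order parameter. This makes two independent condensates on the same site impossible, while hopping ties together the condensates on different sites. The two-body density matrix is therefore of rank at most one on the macroscopic scale, at every coupling, fugacity and positive temperature.

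The theorem concerns the lattice-regularized gas, with the thermodynamic limit taken before the region $\Lambda$ grows. We have not treated the continuum limit or zero temperature, and we give no rate for $\varepsilon$. Nor have we shown that the superfluid fugacities form an interval.

## Appendix A. Proof of Lemma 1

Take finitely many creation slots and annihilation slots, each labelled by a site and an imaginary time. Order them totally, consistently with time, and let $\mathcal T$ be the corresponding fermionic ordering. For matrices $\mathsf X$ and $\mathsf Y$ indexed by the two kinds of slots, Wick's theorem for $H_0$ and the Cauchy–Binet formula give

$$
\bigl\langle\mathcal T\,e^{\Delta^*(\mathsf X)+\Delta(\mathsf Y)}\bigr\rangle_0=\det\bigl(1+\mathsf XG\mathsf YG^{\mathsf T}\bigr),\qquad G_{\kappa\kappa'}=\langle\mathcal T\,c^\dagger_{\kappa\uparrow}c_{\kappa'\uparrow}\rangle_0 .
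$$

The matrix $G$ is real. Replace $\mathsf X$ by $\mathsf X+\delta$ with $\delta>0$. The determinant is then non-zero for $\operatorname{Re}\mathsf X\ge0$ and $\operatorname{Re}\mathsf Y\ge0$, because $(\mathsf X+\delta)^{-1}+G\mathsf YG^{\mathsf T}$ has positive definite real part.

Approximate $e^{-\beta H'}$ by a Trotter product of the factors $e^{-\epsilon H_0}$, $e^{\epsilon W_j\Delta_j^\dagger}$, $e^{\epsilon\overline W_j\Delta_j}$ and

$$
1+\epsilon U_jD_j=(1+\epsilon U_j\,\partial_a\partial_b)\,e^{a\Delta_j^\dagger}e^{b\Delta_j}\big|_{a=b=0}.
$$

Each source gets its own slot. The last operation preserves non-vanishing, by the following special case of the Lieb–Sokal argument [15].

Suppose that $f_0+f_1a+f_2b+f_3ab$ has no zero with $\operatorname{Re}a,\operatorname{Re}b\ge0$. Then $f_0\ne0$. If $f_3\ne0$, setting $a=b$ shows that $f_0/f_3$ is a product of two numbers with negative real parts. It is therefore not a negative number, and $f_0+\epsilon U_jf_3\ne0$.

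Apply this to every interaction factor, and let $\delta\to0$ and $\epsilon\to0$. The limit is non-zero at zero external sources, so by Hurwitz's theorem it has no zeros in the open domain. External sources at time zero give the first assertion.

For (6), use the single external source $\mathsf Y=b\,ff^{\mathsf T}$, where $f=(1,\lambda)$ is real and lives on the slots $(j,u)$ and $(k,0)$. The generating function is affine in $b$ and non-zero for $\operatorname{Re}b>0$. Its linear coefficient thus has non-negative real part. Using invariance under $c_\uparrow\to c_\downarrow$, $c_\downarrow\to-c_\uparrow$, this reads

$$
R_j-2\lambda\operatorname{Re}\langle c_{j\uparrow}(u)c_{k\downarrow}\rangle'+\lambda^2R_k\ge0 .
$$

It holds for all real $\lambda$, first for rational $u/\beta$ and then for all $u$ by continuity. The remaining assertions follow. (Q.E.D.)

## Appendix B. Proof of Lemma 2

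Put $f(u)=\operatorname{Re}\langle c_{j\uparrow}(u)c_{k\downarrow}\rangle'$. Derivatives in $u$ replace $c_{j\uparrow}$ by repeated commutators with $H'$, whose norms are bounded uniformly in the volume. Hölder's inequality gives $|\langle A(u)A'\rangle'|\le\|A\|\|A'\|$ for $0\le u\le\beta$. Hence $\|f^{(10)}\|_\infty\le K$.

The Landau–Kolmogorov inequality on $[0,\beta]$, together with (6) and $R_j,R_k\le1$, gives

$$
\|f''\|_\infty\le K\bigl(\|f\|_\infty+\|f\|_\infty^{4/5}\|f^{(10)}\|_\infty^{1/5}\bigr)\le K(R_jR_k)^{2/5}.
$$

By cyclicity of the trace and stationarity,

$$
f''(0)+f''(\beta)=-\operatorname{Re}\bigl\langle\{[c_{j\uparrow},H'],[c_{k\downarrow},H']\}\bigr\rangle' .
$$

Now

$$[c_{j\sigma},H']=\sum_lh(j-l)c_{l\sigma}-\mu c_{j\sigma}-Un_{j,-\sigma}c_{j\sigma}+O(w).$$

For $j\ne k$, only the cross terms between hopping and interaction contribute to the anticommutator at order $w^0$. They give

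$$
\{[c_{j\uparrow},H'],[c_{k\downarrow},H']\}=U\,h(j-k)\,(\Delta_k-\Delta_j)+O(w).
$$

Combining these relations proves (8). (Q.E.D.)

## Appendix C. Proof of Lemma 3

On a large torus, let $S=n^{-1}\sum_{i=1}^n\tau_{k_i}(A)$, with the $k_i$ far apart. Then $\|S\|\le\|A\|$ and $\|[S,[H,S]]\|\le K/n$. Put $J=e^{-S/2}$. Duhamel's formula gives $\|[J,[H,J]]\|\le K/n$.

Let $\varrho$ and $\varrho_S$ be the normalizations of $e^{-\beta H}$ and $e^{-\beta H-S}$. Put $\mathcal N=\operatorname{Tr}\varrho J^2\ge e^{-\|A\|}$. The density matrices

$$\sigma=J\varrho J/\mathcal N,\qquad \tilde\sigma=\varrho^{1/2}J^2\varrho^{1/2}/\mathcal N$$

have the same spectrum.

The Hiai–Petz inequality [16] states that

$$\operatorname{Tr}\tilde\sigma(\log\tilde\sigma-\log\varrho)\le\operatorname{Tr}\varrho\,Y\log Y,\qquad Y=\varrho^{-1/2}\tilde\sigma\varrho^{-1/2}.$$

Here the right side equals $-\operatorname{Tr}\sigma S-\log\mathcal N$. The Golden–Thompson inequality gives $\operatorname{Tr}e^{-\beta H-S}\le\mathcal N\operatorname{Tr}e^{-\beta H}$. Together they imply

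$$
\operatorname{Tr}\sigma(\log\sigma-\log\varrho_S)\le\beta\operatorname{Tr}(\sigma-\tilde\sigma)H=\frac{\beta}{2\mathcal N}\operatorname{Tr}\varrho\,[J,[H,J]]\le\frac Kn .
$$

By Pinsker's inequality, $\|\sigma-\varrho_S\|_1\le K/\sqrt n$, uniformly in the volume and in the positions $k_i$.

Let $L\to\infty$ along the sequence defining $\omega$. Then send the $k_i$ to infinity one after another along the sequence in (9). For a local operator $O$, the expectation $\operatorname{Tr}\sigma O$ tends to

$$
\omega\bigl(\mathcal E(e^{-A/n})^n\,O\bigr)\big/\omega\bigl(\mathcal E(e^{-A/n})^n\bigr).
$$

Finally, $\mathcal E(e^{-A/n})^n\to e^{-\mathcal E(A)}$ in norm. A diagonal choice of the parameters proves the lemma. (Q.E.D.)

## Appendix D. Proof of Lemma 6

Consider $f_s(\epsilon)=Z_0(s\mathbf 1+s\epsilon\eta,\ s\mathbf 1)$. Gauge invariance gives $|Z_0(x,y)|\le\exp(K\sqrt{|x||y|})$, so $f_s$ has order at most $1/2$.

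For non-real $\epsilon$, the line $1+\epsilon\mathbb R$ lies in $e^{i\theta}\mathbb H$ for some $|\theta|<\pi/2$. A gauge rotation then shows that $f_s(\epsilon)\ne0$. Hadamard's theorem gives

$$f_s(\epsilon)=f_s(0)\prod_n(1+r_n\epsilon)$$

with real numbers $r_n$ depending on $s$. Differentiating the logarithm twice and using $P'\le P$, we find

$$
\lim_{s\to\infty}\frac1s\sum_nr_n^2=\eta^{\mathsf T}P'\eta\le\tfrac12\,\eta^{\mathsf T}T\eta=0 .
$$

For $x_\lambda=\mathbf 1+i\lambda\eta$ with $\lambda\ge1$, it follows that

$$
\operatorname{Re}q(x_\lambda,\mathbf 1)-q(\mathbf 1,\mathbf 1)=\lim_{s\to\infty}\frac1{2s}\sum_n\log(1+\lambda^2r_n^2)=0 .
$$

By (15), $\mathbf 1\cdot\nabla_yq=q/2$ at $y=\mathbf 1$. The non-negative components of $\operatorname{Re}\nabla_yq(x_\lambda,\mathbf 1)$ are therefore bounded uniformly in $\lambda$. By Harnack's inequality in $y$, the same is true at $y_0=\mathbf 1-i\eta$.

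Now (13), applied in $y$ alone, bounds $\nabla_y^2q(x_\lambda,y_0)$. Homogeneity gives $q=-4\,y^{\mathsf T}(\nabla_y^2q)\,y$, so $|q(x_\lambda,y_0)|\le K$.

Since $\operatorname{Re}q$ is non-decreasing in the real part of each variable,

$$
2\max|(\mathbf 1-i\lambda\eta)\cdot F|=q(x_\lambda,\overline x_\lambda)\le\operatorname{Re}q(x_\lambda,\lambda y_0)\le K\sqrt\lambda .
$$

Dividing by $\lambda$ and letting $\lambda\to\infty$ gives $\eta\cdot F=0$ almost surely. (Q.E.D.)
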